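\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Cc}{\mathscr{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[A Short Proof of Intrinsic Ultracontractivity]
{\bfseries A Short Proof of Intrinsic Ultracontractivity for
Feynman-Kac Semigroups of Symmetric Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

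\begin{abstract}
Let $(T_t^V)_{t\ge0}$ be the Feynman-Kac semigroup of a symmetric jump
process on $\R^d$ whose jump kernel lies between two stable kernels
near the diagonal. Chen and Wang proved that this semigroup is
intrinsically ultracontractive if $V$ grows at most polynomially and at
least like $|x|\log^\theta|x|$ with $\theta>2$, and they estimated its
ground state $\phi_1$. We give a short, self-contained proof of their
theorem. Intrinsic ultracontractivity is obtained by iterating the
inequality $T^V_{t_n}1\le\frac14+2^n\phi_1$, and both bounds for
$\phi_1$ come from a single elementary growth lemma. No super
Poincar\'e inequality, exit time estimate or L\'evy system is used.
The proof also removes a regularity assumption on the jump kernel,
gives the exact asymptotics of $\log\phi_1$ for $V(x)=|x|^\theta$ and
jump tails $e^{-|x-y|^\gamma}$ with $\gamma>1$, and treats irregular
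potentials in all dimensions at once.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

\subsection{Setting and assumptions}\label{setting}
We work in the framework of Chen and Wang \cite{CW}. Let $J\ge0$ be a
symmetric measurable function on $\R^d\times\R^d$. Assume that, for some
$0<\alpha_1\le\alpha_2<2$ and $\kappa,c_1,c_2>0$,
\begin{equation}\label{J1}
c_1|x-y|^{-d-\alpha_1}\le J(x,y)\le c_2|x-y|^{-d-\alpha_2},
\quad 0<|x-y|\le\kappa,
\end{equation}
and
\begin{equation}\label{J2}
\sup_{x\in\R^d}\int_{\{|x-y|>\kappa\}}J(x,y)\,dy<\infty .
\end{equation}
The form
$$
D(f,g)=\frac12\iint\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)J(x,y)\,dx\,dy,
$$
closed from $C_c^1(\R^d)$, is a regular Dirichlet form $(D,\D(D))$ on
$L^2(\R^d;dx)$. (The factor $\frac12$ only affects the constants in our
hypotheses.) Let $(X_t)_{t\ge0}$ be its Hunt process, and let $V\ge0$
be measurable and locally bounded. The two standing assumptions of
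\cite{CW} are as follows.
\begin{itemize}
\item[{\bf (A1)}] \emph{The process can start from every point. For
each $t>0$ it has a transition density $p(t,\cdot,\cdot)$ which is
continuous and satisfies $0<p(t,x,y)\le c_t$.}
\item[{\bf (A2)}] \emph{Every sublevel set $\{V\le M\}$, $M>0$, has
finite Lebesgue measure.}
\end{itemize}
The Feynman-Kac semigroup
$$
T_t^Vf(x)=\Ee^x\Big(\exp\Big(-\int_0^tV(X_s)\,ds\Big)f(X_t)\Big)
$$
has a symmetric continuous kernel $p^V$ with $0<p^V\le p$, by the
standard arguments of \cite[Section 3.2]{CZ}. Its Dirichlet form is
$D^V(f,g)=D(f,g)+\int Vfg\,dx$, with domain
$\D(D)\cap L^2(\R^d;V\,dx)$; see \cite[Section 6.1]{FOT}. The semigroup
is compact and has a bounded, continuous and strictly positive ground
state $\phi_1$, so that
$$
T_t^V\phi_1=e^{-\lambda_1t}\phi_1,\quad t>0,
$$
with $\lambda_1\ge0$. The usual proof of this is recalled in the
Appendix.

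\subsection{Main results}
\emph{Conditions \eqref{J1}, \eqref{J2}, {\bf (A1)} and {\bf (A2)} are
in force throughout.} Following Davies and Simon \cite{DS}, we call
$(T_t^V)_{t\ge0}$ intrinsically ultracontractive if each $t>0$ admits a
constant $C_t$ with
$$
p^V(t,x,y)\le C_t\phi_1(x)\phi_1(y),\quad x,y\in\R^d.
$$

For L\'evy processes whose long jumps dominate successions of shorter
ones, this property is well understood through sharp estimates of
$\phi_1$; see \cite{KS,KK,KL,KSch}. Jumps of finite range, or with
super-exponential tails, fall outside that theory. They were treated in
\cite{CW}, by an argument in three parts. A lower bound for $\phi_1$ is
derived from the exit time estimate of Bass, Kassmann and Kumagai
\cite{BKK}, the L\'evy system and a chain of stopping times. This bound
is combined with a local super Poincar\'e inequality to get an
intrinsic one, to which a theorem of F.-Y.~Wang \cite{Wang00} applies.
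Finally, an upper bound for $\phi_1$ is deduced from intrinsic
ultracontractivity and a pointwise formula for the generator, which
requires a further hypothesis on $J$, called (A3) in \cite{CW}. To our
knowledge this has remained the only proof. Related later work also
relies on super Poincar\'e inequalities \cite{CW15,CKW}, or on exit
times and chains of jumps \cite{KRS}.

Our proof has two ingredients.
\begin{itemize}
\item[(i)] If $V\ge M_n$ on $\{\phi_1<2^{-n}\}$ and
$\sum_n1/M_n<\infty$, then the semigroup is intrinsically
ultracontractive. This follows directly from the Feynman-Kac formula
(Theorem \ref{criterion}).
\item[(ii)] One test function in the eigenvalue equation gives a growth
lemma (Lemma \ref{growth}). Applied to a multiple of $\phi_1$ it yields
the lower bound for $\phi_1$, and applied to a constant minus a
multiple of $\phi_1$ it yields the upper bound.
\end{itemize}

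\subsubsection{{\bf Potentials tending to infinity.}}
The main theorem of \cite{CW} is contained in the following statement.

\begin{theorem}\label{main}
Suppose that, for all large $|x|$,
\begin{equation}\label{VV}
c_3|x|^{\theta_1}\log^{\theta_2}(1+|x|)\le V(x)\le
c_4|x|^{\theta_3}\log^{\theta_4}(1+|x|),
\end{equation}
where $c_3,c_4,\theta_1,\theta_3>0$ and $\theta_2,\theta_4\in\R$.
\begin{enumerate}
\item[(1)] For each $\varepsilon>0$ there is $c_5>0$ with
$$
\phi_1(x)\ge c_5\exp\Big(-\frac{(1+\varepsilon)\theta_3}{\kappa}
|x|\log(1+|x|)\Big),\quad x\in\R^d.
$$
\item[(2)] If $\theta_1>1$, or if $\theta_1=1$ and $\theta_2>2$, then
$(T_t^V)_{t\ge0}$ is intrinsically ultracontractive.
\item[(3)] If $J(x,y)=0$ whenever $|x-y|>\kappa$, then for each
$\varepsilon>0$ there is $c_6>0$ with
$$
\phi_1(x)\le c_6\exp\Big(-\frac{(1-\varepsilon)\theta_1}{\kappa}
|x|\log(1+|x|)\Big),\quad x\in\R^d.
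$$
\end{enumerate}
\end{theorem}

The same tools settle the model case of \cite{CW}, with exact constants.

\begin{example}\label{model}\it
Let $\alpha\in(0,2)$, $\gamma\in(1,\infty]$ and $\theta>0$. Let
$V(x)=|x|^\theta$ and
$$
J(x,y)\asymp|x-y|^{-d-\alpha}\I_{\{|x-y|\le1\}}
+e^{-|x-y|^\gamma}\I_{\{|x-y|>1\}},
$$
where the last term is absent if $\gamma=\infty$. Then
$(T_t^V)_{t\ge0}$ is intrinsically ultracontractive exactly when
$\theta>1$. Moreover, for every $\theta>0$,
\begin{equation}\label{asymp}
\lim_{|x|\to\infty}\frac{-\log\phi_1(x)}{|x|\log^\beta|x|}=a_*,
\end{equation}
where $\beta=\frac{\gamma-1}{\gamma}$ and
$a_*=\gamma\big(\frac{\theta}{\gamma-1}\big)^\beta$ if $\gamma<\infty$,
while $\beta=1$ and $a_*=\theta$ if $\gamma=\infty$.
\end{example}

\begin{remark}
(1) Theorem \ref{main} is \cite[Theorem 1.3]{CW} with fewer hypotheses.
Part (3) does not need (A3), and parts (1) and (3) do not need the
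growth condition in part (2). For $\gamma<\infty$,
\cite[Example 1.4]{CW} gives the order of $\log\phi_1$ when $\theta>1$,
with different constants in the two bounds. Like \cite{CW}, we do not
decide the range $\theta_1=1$, $1<\theta_2\le2$.

(2) The techniques have well-known sources. The reduction of intrinsic
ultracontractivity to $T_t^V1\le C\phi_1$ is standard; it is the ground
state domination of \cite{KL}. Comparing $V$ with $-\log\phi_1$ goes
back to \cite{DS}, where it leads to logarithmic Sobolev inequalities.
Theorem \ref{criterion} can be read as a Lyapunov criterion, with
function $1/\phi_1$, for the ground state transformed process; compare
\cite{RW,CG}. Lemma \ref{growth} uses the truncations of De Giorgi and
Stampacchia \cite{St}, with the differential inequality of
\cite[Chapter 2]{LU} in place of an iteration. Its Faber-Krahn step is
the observation in \cite[Lemma 6.1]{DPV}, and related growth lemmas for
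jump forms appear in \cite{GHH}. The chain of balls, the order of its
step length and the form of the weight $\psi$ below are taken from
\cite{CW}; see also \cite{KS}. No result of \cite{CW} is used.
\end{remark}

\subsubsection{{\bf Potentials that need not tend to infinity.}}
The lower bound on $V$ may fail on a thin set.

\begin{theorem}\label{irregular}
Let $A\subset\R^d$ be a Borel set, $\theta_2>2$ and
$\theta_5>2d/\alpha_1$. Suppose that $V$ is bounded above by a
polynomial, that $V(x)\ge c_3|x|\log^{\theta_2}(1+|x|)$ for all
$x\notin A$ with $|x|$ large, and that
\begin{equation}\label{thin}
|A\setminus B(0,R)|\le c_7R^{-d/\alpha_1}\log^{-\theta_5}R,\quad R>2,
\end{equation}
where $c_3,c_7>0$. Then $(T_t^V)_{t\ge0}$ is intrinsically
ultracontractive.
\end{theorem}

In \cite[Theorem 1.6]{CW}, condition \eqref{thin} is allowed only when
$d>\alpha_1$, and otherwise super-exponential decay of
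$|A\setminus B(0,R)|$ is required. Theorem \ref{irregular} contains all
cases of that result.

Section \ref{section2} proves the criterion (i), and Section
\ref{section3} contains the estimates for $\phi_1$. The results above
are deduced in Section \ref{section4}.

\medskip

\noindent{\bf Notation}\,\, We write $|A|$ for the Lebesgue measure of
$A$, $B(x,r)$ for an open ball, $\|\cdot\|_p$ for the norm of
$L^p(\R^d;dx)$, and $u^+=\max\{u,0\}$. The relation $\asymp$ means that
the ratio of the two sides lies between two positive constants. The
letters $c$ and $C$ stand for positive constants whose values may vary.

\section{A General Criterion for Intrinsic Ultracontractivity}
\label{section2}

The form of the jump kernel plays no role in this section.

\begin{theorem}\label{criterion}
Let $M_n>0$ satisfy $\sum_n1/M_n<\infty$, and put
$$
Z_n=\{\phi_1<2^{-n}\}\cap\{V<M_n\}.
$$
Suppose that $Z_n=\emptyset$ for large $n$ or, more generally, that
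$$
\delta_n:=\sup_{x\in\R^d}\int_0^2\Pp^x(X_{u/M_n}\in Z_n)\,du\to0.
$$
Then $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive.
\end{theorem}

\begin{proof}
Let $I_t=\int_0^tV(X_s)\,ds$ and $M>0$. Along each path, up to its
lifetime,
$$
e^{Mt-I_t}=1+\int_0^t\big(M-V(X_s)\big)e^{Ms-I_s}\,ds .
$$
Since $M-V\le M\I_{\{V<M\}}$, taking expectations gives
$$
T_t^V1\le e^{-Mt}+\int_0^tMe^{-M(t-s)}\,T_s^V\I_{\{V<M\}}\,ds .
$$
Choose $M=M_n$ and $t=t_n:=2/M_n$. We have
$\I_{\{V<M_n\}}\le2^n\phi_1+\I_{Z_n}$ and $T_s^V\phi_1\le\phi_1$.
Hence, for all large $n$,
\begin{equation}\label{onestep}
T_{t_n}^V1\le e^{-2}+\delta_n+2^n\phi_1\le\tfrac14+2^n\phi_1 .
\end{equation}

Given $t>0$, take $m$ so large that $\sum_{n\ge m}t_n\le t$ and
\eqref{onestep} holds for $n\ge m$. Using $T_s^V\phi_1\le\phi_1$ again,
we get by induction on $k\ge0$
$$
T^V_{t_m+\dots+t_{m+k}}1\le4^{-k-1}+\sum_{i=0}^k4^{-i}2^{m+i}\phi_1 .
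$$
As $T_s^V1$ is non-increasing in $s$, letting $k\to\infty$ shows that
$T_t^V1\le2^{m+1}\phi_1$. By the semigroup property, symmetry and the
bound $p^V(t,\cdot,\cdot)\le c_t$,
$$
p^V(3t,x,y)\le c_t\,T_t^V1(x)\,T_t^V1(y)
\le4^{m+1}c_t\,\phi_1(x)\phi_1(y). \qedhere
$$
\end{proof}

\section{Ground State Estimates for Non-local Dirichlet Forms}
\label{section3}

Fix $r\in(0,\kappa]$. We split the form into its short and long jumps.
Let $D_r$ be defined like $D$, with the integral restricted to
$\{|x-y|\le r\}$, and let
$$
Kf(y)=\int_{\{|z-y|>r\}}f(z)J(y,z)\,dz,\qquad \Lambda=\sup_yK1(y).
$$
By \eqref{J1} and \eqref{J2}, $\Lambda<\infty$. For
$f\in\Cc:=\D(D)\cap C_c(\R^d)$, the symmetry of $J$ gives
$D(\phi_1,f)=D_r(\phi_1,f)+\int(\phi_1K1-K\phi_1)f\,dy$. The eigenvalue
equation $D^V(\phi_1,f)=\lambda_1\int\phi_1f\,dy$ therefore reads
\begin{equation}\label{eq}
D_r(\phi_1,f)=\int qf\,dy,\qquad
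q:=K\phi_1-(V+K1-\lambda_1)\phi_1 .
\end{equation}
Put $\sigma=\alpha_1/(2d+\alpha_1)$. Constants in this section may
depend on $r$, but not on the point $x$.

\subsection{A growth lemma}

\begin{lemma}\label{growth}
Let $x\in\R^d$ and $N>0$, and let $v$ be the sum of a constant and a
continuous function in $\D(D)$. Suppose that $v\ge0$ on $B(x,2r)$, and
that $D_r(v,f)\ge N\int f\,dy$ for every non-negative $f\in\Cc$ which
vanishes outside $B(x,r)\cap\{v<1\}$. Then
$$
v(x)\ge1-C_0N^{-\sigma},
$$
where $C_0$ depends only on $d$, $r$ and the constants in \eqref{J1}.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^1(B(x,r/2))$ be a translate of a fixed function, with
$0\le\eta\le1$ and $\eta(x)=1$. For $k\ge0$ put
$$
w_k=(\eta-v^+-k)^+,\qquad E_k=\{w_k>0\},\qquad G(k)=\int w_k\,dy.
$$
Then $E_k\subset B(x,r/2)\cap\{v<1\}$. Also $w_k\in\Cc$, because $v^+$
is a non-negative constant plus an element of $\D(D)$, and normal
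contractions operate on $\D(D)$.

Only pairs $(y,z)$ with one point in $E_k$ contribute to
$D_r(\,\cdot\,,w_k)$. Both points then lie in $B(x,2r)$, where $v^+=v$.
The inequality $(a^+-b^+)^2\le(a-b)(a^+-b^+)$ and the hypothesis give
\begin{align*}
D_r(w_k,w_k)+NG(k)&\le D_r(\eta-v,w_k)+D_r(v,w_k)=D_r(\eta,w_k)\\
&\le\frac12D_r(w_k,w_k)
+\frac12\int_{E_k}\int_{B(y,r)}(\eta(y)-\eta(z))^2J(y,z)\,dz\,dy .
\end{align*}
The inner integral is bounded, by the upper bound in \eqref{J1}. Thus
\begin{equation}\label{energy}
D_r(w_k,w_k)+2NG(k)\le C|E_k| ,
\end{equation}
and in particular $G(0)\le C/N$.

Let $0\le k<\max w_0$. By continuity, $|E_k|>0$ and $G(k)>0$. Choose
$\rho$ with $|B(0,\rho)|=2|E_k|$. Then $\rho\le r$, and
$|B(y,\rho)\setminus E_k|\ge|E_k|$ for all $y$. By the lower bound in
\eqref{J1},
$$
D_r(w_k,w_k)\ge\int_{E_k}w_k(y)^2\int_{B(y,\rho)\setminus E_k}J(y,z)\,dz\,dy
\ge c|E_k|^{-\alpha_1/d}\|w_k\|_2^2 .
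$$
Together with \eqref{energy} and the Cauchy-Schwarz inequality, this
yields
$$
G(k)\le|E_k|^{1/2}\|w_k\|_2\le C|E_k|^{1+\alpha_1/(2d)},
\quad\text{that is,}\quad |E_k|\ge c\,G(k)^{1-\sigma}.
$$
Now $G(k)=\int_k^\infty|E_s|\,ds$, so $(G^\sigma)'\le-c$ almost
everywhere on $[0,\max w_0)$. Integrating over this interval, we obtain
$$
1-v(x)\le\max w_0\le CG(0)^\sigma\le C_0N^{-\sigma}. \qedhere
$$
\end{proof}

\subsection{The lower bound}
Write $m(R)=\min_{|y|\le R}\phi_1(y)$ and $V^*(R)=\sup_{|y|\le R}V(y)$.

\begin{proposition}\label{lower}
Let $\ell\ge2r$ and $j\in(0,1]$ be such that $J(y,z)\ge j$ whenever
$\ell-r<|y-z|<\ell+3r$. Then
$$
\phi_1(x)\ge m(2\ell+r)
\Big(\frac{c_0\,j}{1+V^*(|x|+r)}\Big)^{|x|/\ell},\quad x\in\R^d,
$$
where $c_0\in(0,1]$ does not depend on $\ell$, $j$ or $x$.
\end{proposition}

\begin{proof}
Fix $N$ with $C_0N^{-\sigma}=1/2$. We claim that for every $x$,
\begin{equation}\label{locallower}
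\phi_1(x)\ge\frac h2,\qquad\text{where }
h:=\frac{\inf_{B(x,r)}K\phi_1}{N+\Lambda+\sup_{B(x,r)}V}.
\end{equation}
We may assume that $h>0$. On $B(x,r)\cap\{\phi_1<h\}$ we have
$q\ge K\phi_1-(V+\Lambda)h\ge Nh$. By \eqref{eq}, Lemma \ref{growth}
applies to $v=\phi_1/h$, which proves \eqref{locallower}.

Now let $R\ge2\ell+r$ and $R-\ell<|x|\le R$, and put
$x'=x-(\ell+r)x/|x|$. Then $B(x',r)\subset B(0,R-\ell)$. For
$y\in B(x,r)$ and $z\in B(x',r)$ we have $r\le\ell-r<|y-z|<\ell+3r$, so
$K\phi_1(y)\ge j\,|B(0,r)|\,m(R-\ell)$. By \eqref{locallower},
$$
m(R)\ge\frac{c_0\,j}{1+V^*(R+r)}\,m(R-\ell),\quad R\ge2\ell+r,
$$
for a suitable $c_0\le1$; points with $|x|\le R-\ell$ satisfy this
bound trivially. Starting from any radius $R$, at most $R/\ell$ such
steps reach a radius below $2\ell+r$. The assertion follows.
\end{proof}

\subsection{The upper bound}
For $a>0$ and $\beta\in(0,1]$, let
$$
\psi(x)=\exp\big(-a|x|\log^\beta(e+|x|)\big),\qquad
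\xi(x)=a\log^\beta(e+|x|)+a .
$$
The derivative of $R\log^\beta(e+R)$ lies between $0$ and
$\log^\beta(e+R)+1$. Hence
\begin{equation}\label{weight}
\psi(z)\le e^{\xi(x)|z-x|}\psi(x),\quad x,z\in\R^d.
\end{equation}

\begin{proposition}\label{upper}
Suppose that $V(x)\ge|x|^\theta$ for some $\theta>0$ and all large
$|x|$, and that
$$
H(x):=\frac{e^{2r\xi(x)}}{|x|^{\sigma\theta/2}}
+\frac{e^{r\xi(x)}}{|x|^{\theta}}
\sup_y\int_{\{|z-y|>r\}}e^{\xi(x)|z-y|}J(y,z)\,dz
$$
tends to $0$ as $|x|\to\infty$. Then $\phi_1\le C\psi$ on $\R^d$.
\end{proposition}

\begin{proof}
Let $|x|$ be so large that $M:=|x|^\theta/2\ge1$ and
$V\ge\lambda_1+M$ on $B(x,r)$. Put
$$
b=\sup_{B(x,2r)}\phi_1,\qquad N=\sqrt M,\qquad
h=\frac1M\Big(Nb+\sup_{B(x,r)}K\phi_1\Big).
$$
On $B(x,r)\cap\{\phi_1>h\}$ we have $-q\ge Mh-K\phi_1\ge Nb$. By
\eqref{eq}, Lemma \ref{growth} applies to $v=1-(\phi_1-h)/b$. It gives
$\phi_1(x)\le h+C_0N^{-\sigma}b$, and therefore
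\begin{equation}\label{localupper}
\phi_1(x)\le CM^{-\sigma/2}\sup_{B(x,2r)}\phi_1
+M^{-1}\sup_{B(x,r)}K\phi_1 .
\end{equation}

For $\delta>0$ let $S=\sup\phi_1/(\psi+\delta)$, which is finite since
$\phi_1$ is bounded. Inequality \eqref{weight} remains true for
$\psi+\delta$. So \eqref{localupper} implies
$$
\phi_1(x)\le CH(x)\,S\,(\psi(x)+\delta)\le\tfrac12S\,(\psi(x)+\delta),
\quad|x|\ge R_0,
$$
with $R_0$ independent of $\delta$. The supremum defining $S$ can thus
be restricted to $\{|x|\le R_0\}$, and
$S\le\max_{|x|\le R_0}\phi_1(x)/\psi(x)$. It remains to let
$\delta\to0$.
\end{proof}

\section{Proofs of the Theorems and the Example}\label{section4}

\begin{proof}[Proof of Theorem $\ref{main}$]
(1) Let $r\le\kappa/5$. By \eqref{J1}, Proposition \ref{lower} applies
with $\ell=\kappa-3r$ and $j=\min\{1,c_1\kappa^{-d-\alpha_1}\}$. The
upper bound in \eqref{VV} then gives
$$
-\log\phi_1(x)\le\frac{\theta_3+o(1)}{\kappa-3r}\,|x|\log|x|,
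\quad|x|\to\infty.
$$
Since $r$ can be arbitrarily small and $\phi_1$ is continuous and
positive, (1) follows. The lower bound in \eqref{VV} was not used.

(2) By (1), if $n$ is large and $\phi_1(x)<2^{-n}$, then
$|x|\log(1+|x|)\ge cn$. Hence, for large $n$,
\begin{equation}\label{level}
\{\phi_1<2^{-n}\}\subset\{|x|\ge R_n\},\qquad R_n:=\frac{cn}{\log n}.
\end{equation}
If $\theta_1>1$, then \eqref{VV} also holds with $(\theta_1,\theta_2)$
replaced by $(1,3)$. So we may assume $\theta_1=1$ and $\theta_2>2$.
Then $V\ge M_n:=c'n\log^{\theta_2-1}n$ on $\{|x|\ge R_n\}$ for large
$n$, and $\sum_{n\ge2}1/M_n<\infty$. Theorem \ref{criterion} applies
with $Z_n=\emptyset$.

(3) As $\phi_1$ is bounded, we may assume $\varepsilon<1$. Take
$\beta=1$, $a=(1-\varepsilon)\theta_1/\kappa$ and
$\theta\in(a\kappa,\theta_1)$. For large $|x|$ we have
$V(x)\ge|x|^\theta$ and $e^{\xi(x)}\le C|x|^a$. Since no jump is longer
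than $\kappa$,
$$
H(x)\le C|x|^{2ra-\sigma\theta/2}+C|x|^{(\kappa+r)a-\theta}.
$$
Both exponents are negative if $r$ is small, and Proposition
\ref{upper} gives the claim.
\end{proof}

The remaining proofs are not needed for Theorem \ref{main}.

\begin{proof}[Proof of Example $\ref{model}$]
Here $\kappa=1$ and $\alpha_1=\alpha_2=\alpha$. For $\gamma=\infty$,
\eqref{asymp} follows from parts (1) and (3) of Theorem \ref{main}. Let
$\gamma<\infty$, and take $r=1$.

For large $|x|$, define $\ell$ by $(\gamma-1)\ell^\gamma=\theta\log|x|$
and apply Proposition \ref{lower} with $j=ce^{-(\ell+3)^\gamma}$. By
Theorem \ref{main}(1), $-\log m(2\ell+1)\le C\ell\log\ell=o(|x|)$. Thus
\begin{align*}
-\log\phi_1(x)&\le(1+o(1))\frac{|x|}{\ell}
\big(\ell^\gamma+\theta\log|x|\big)\\
&=(1+o(1))\gamma\ell^{\gamma-1}|x|=(a_*+o(1))|x|\log^\beta|x| .
\end{align*}

Conversely, let $0<a<a_*$, which means that
$(\gamma-1)(a/\gamma)^{1/\beta}<\theta$. Choose $b\in(0,1)$ with
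$\theta':=(\gamma-1)b^{-1/(\gamma-1)}(a/\gamma)^{1/\beta}<\theta$. Then
$$
\sup_{s\ge0}\big(\xi(x)s-bs^\gamma\big)
=(\gamma-1)b^{-1/(\gamma-1)}\big(\xi(x)/\gamma\big)^{1/\beta}
=(\theta'+o(1))\log|x| .
$$
The function $e^{-(1-b)|u|^\gamma}$ is integrable on $\R^d$, and
$e^{\xi(x)}=|x|^{o(1)}$ because $\beta<1$. Hence
$H(x)\le|x|^{-\sigma\theta/2+o(1)}+|x|^{\theta'-\theta+o(1)}\to0$. By
Proposition \ref{upper}, $\phi_1\le C\psi$, and \eqref{asymp} is proved.

If $\theta>1$, the semigroup is intrinsically ultracontractive by
Theorem \ref{main}(2). Suppose that it is so for some $\theta\le1$. Fix
$0\le f\in C_c^1(B(0,1))$ with $\|f\|_2=1$, and let $f_x=f(\cdot-x)$.
Then $D^V(f_x,f_x)\le C(1+|x|)$. Jensen's inequality for the spectral
measure of $f_x$ gives
$$
e^{-C(1+|x|)}\le e^{-D^V(f_x,f_x)}\le\int f_x\,T_1^Vf_x\,dy
\le C\sup_{B(x,1)}\phi_1^2 .
$$
For large $|x|$ this contradicts \eqref{asymp}.
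\end{proof}

\begin{proof}[Proof of Theorem $\ref{irregular}$]
The inclusion \eqref{level} still holds, since it depends only on the
polynomial upper bound for $V$. Choose $\nu$ with
$2<\nu<\min\{\theta_2,\theta_5\alpha_1/d\}$ and let
$M_n=n\log^{\nu-1}n$, so that $\sum_{n\ge2}1/M_n<\infty$. For large $n$
we have $V\ge M_n$ on $\{|x|\ge R_n\}\setminus A$. Hence
$Z_n\subset A\setminus B(0,R_n)$, and by \eqref{thin},
$$
M_n^{d/\alpha_1}|Z_n|\le C(\log n)^{\nu d/\alpha_1-\theta_5}\to0 .
$$

We now need the classical on-diagonal heat kernel bound. By \eqref{J1},
the form of the symmetric $\alpha_1$-stable process is at most
$C(D(f,f)+\|f\|_2^2)$. Splitting Plancherel's integral at radius
$\rho>0$ gives
$\|f\|_2^2\le C\rho^d\|f\|_1^2+C\rho^{-\alpha_1}(D(f,f)+\|f\|_2^2)$.
Optimizing in $\rho$, we get the Nash inequality
$$
\|f\|_2^{2+2\alpha_1/d}\le C\big(D(f,f)+\|f\|_2^2\big)
\|f\|_1^{2\alpha_1/d},\quad f\in\D(D)\cap L^1(\R^d;dx).
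$$
By \cite[Theorem 2.1]{CKS}, such an inequality implies that the
semigroup of $D$ maps $L^1$ to $L^\infty$ with norm at most
$Ce^tt^{-d/\alpha_1}$. By {\bf (A1)}, this bounds $p(t,x,y)$ at every
point. Consequently, for large $n$,
$$
\delta_n\le\int_0^2\min\big\{1,\,
Cu^{-d/\alpha_1}M_n^{d/\alpha_1}|Z_n|\big\}\,du .
$$
The right side tends to $0$ by dominated convergence, and Theorem
\ref{criterion} applies.
\end{proof}

\section{Appendix}

We recall why the ground state exists. Let $E=\{V\le M\}$. The operator
$\I_ET_t^V$ is Hilbert-Schmidt, since
$\int_E\int p^V(t,x,y)^2\,dy\,dx\le c_t|E|<\infty$. By the spectral
theorem,
$$
\|\I_{E^c}T_t^Vf\|_2^2\le M^{-1}D^V(T_t^Vf,T_t^Vf)\le(tM)^{-1}\|f\|_2^2 .
$$
Letting $M\to\infty$, we see that $T_t^V$ is compact. As $p^V>0$, its
largest eigenvalue $e^{-\lambda_1t}\le1$ is simple and has an almost
everywhere positive eigenfunction \cite[Theorem XIII.43]{RS}. The
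version $\phi_1(x)=e^{\lambda_1t}\int p^V(t,x,y)\phi_1(y)\,dy$ is
strictly positive. By the Cauchy-Schwarz inequality it is bounded and
continuous, because $\|p^V(t,x,\cdot)\|_2^2\le c_t$ and
$$
\|p^V(t,x,\cdot)-p^V(t,x',\cdot)\|_2^2
=p^V(2t,x,x)-2p^V(2t,x,x')+p^V(2t,x',x').
$$

\begin{thebibliography}{99}

\bibitem{BKK} Bass, R.F., Kassmann, M. and Kumagai, T.:
Symmetric jump processes: localization, heat kernels and convergence,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} (2010),
59--71.

\bibitem{CKS} Carlen, E.A., Kusuoka, S. and Stroock, D.W.:
Upper bounds for symmetric Markov transition functions,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{23} (1987),
245--287.

\bibitem{CG} Cattiaux, P. and Guillin, A.:
Hitting times, functional inequalities, Lyapunov conditions and uniform
ergodicity, arXiv:1604.06336.

\bibitem{CKW} Chen, X., Kim, P. and Wang, J.:
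Intrinsic ultracontractivity of non-local Dirichlet forms on unbounded
open sets, arXiv:1706.08031.

\bibitem{CW} Chen, X. and Wang, J.:
Intrinsic ultracontractivity of Feynman-Kac semigroups for symmetric
jump processes, \emph{J. Funct. Anal.} \textbf{270} (2016), 4152--4195.
Statement numbers refer to arXiv:1403.3486.

\bibitem{CW15} Chen, X. and Wang, J.:
Intrinsic contractivity of Feynman-Kac semigroups for symmetric jump
processes with infinite range jumps, arXiv:1501.06128.

\bibitem{CZ} Chung, K.L. and Zhao, Z.:
\emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DS} Davies, E.B. and Simon, B.:
Ultracontractivity and the heat kernel for Schr\"odinger operators and
Dirichlet Laplacians, \emph{J. Funct. Anal.} \textbf{59} (1984),
335--395.

\bibitem{DPV} Di Nezza, E., Palatucci, G. and Valdinoci, E.:
Hitchhiker's guide to the fractional Sobolev spaces,
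\emph{Bull. Sci. Math.} \textbf{136} (2012), 521--573.

\bibitem{FOT} Fukushima, M., Oshima, Y. and Takeda, M.:
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed.,
de Gruyter, 2011.

\bibitem{GHH} Grigor'yan, A., Hu, E. and Hu, J.:
Two-sided estimates of heat kernels of jump type Dirichlet forms,
\emph{Adv. Math.} \textbf{330} (2018), 433--515.

\bibitem{KK} Kaleta, K. and Kulczycki, T.:
Intrinsic ultracontractivity for Schr\"odinger operators based on
fractional Laplacians, \emph{Potential Anal.} \textbf{33} (2010),
313--339.

\bibitem{KL} Kaleta, K. and L\H{o}rinczi, J.:
Pointwise eigenfunction estimates and intrinsic ultracontractivity-type
properties of Feynman-Kac semigroups for a class of L\'evy processes,
\emph{Ann. Probab.} \textbf{43} (2015), 1350--1398.

\bibitem{KSch} Kaleta, K. and Schilling, R.L.:
Progressive intrinsic ultracontractivity and heat kernel estimates for
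non-local Schr\"odinger operators, arXiv:1903.12004.

\bibitem{KRS} Kulczycki, T., Ryznar, M. and Sztonyk, K.:
Ground states of Feynman-Kac operators for L\'evy-type processes,
arXiv:2612.14863.

\bibitem{KS} Kulczycki, T. and Siudeja, B.:
Intrinsic ultracontractivity of the Feynman-Kac semigroup for
relativistic stable processes, \emph{Trans. Amer. Math. Soc.}
\textbf{358} (2006), 5025--5057.

\bibitem{LU} Ladyzhenskaya, O.A. and Ural'tseva, N.N.:
\emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{RS} Reed, M. and Simon, B.:
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators},
Academic Press, 1978.

\bibitem{RW} R\"ockner, M. and Wang, F.-Y.:
Supercontractivity and ultracontractivity for (non-symmetric) diffusion
semigroups on manifolds, \emph{Forum Math.} \textbf{15} (2003),
893--921.

\bibitem{St} Stampacchia, G.:
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second
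ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier}
\textbf{15} (1965), 189--257.

\bibitem{Wang00} Wang, F.-Y.:
Functional inequalities for empty essential spectrum,
\emph{J. Funct. Anal.} \textbf{170} (2000), 219--245.

\end{thebibliography}
\end{document}
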